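# Nucleon tomography at the Electron-Ion Collider without a skewness assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Current projections for nucleon tomography with deeply virtual Compton scattering (DVCS) assume that generalized parton distributions (GPDs) have the same $t$-dependence at $x=\xi$ as at $\xi=0$. This study proves that, at leading order and leading twist, the scale dependence of the data can replace that assumption. The imaginary part of the proton Compton form factor $\mathcal H$, known for $0<\xi<\xi_0$ on an interval of $Q^2$, determines the charge-weighted quark, singlet and gluon GPDs up to $D$-terms. Both $\xi_0$ and the interval may be arbitrarily small. An explicit linear estimator recovers the zero-skewness distributions, at fixed resolution, with error $\exp[-(\kappa-o(1))\sqrt{L\ln L}]$, where $e^{-L}$ is the precision of the data and $\kappa$ is given in closed form. For the extraction of a single moment, this rate is optimal up to the constant. The results are analytic and asymptotic, and are not a projection for a given luminosity.

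**Keywords:** generalized parton distributions, DVCS, nucleon tomography, deconvolution problem, Electron-Ion Collider

## I. Introduction

GPDs at zero skewness, $\xi=0$, give the distribution of partons in the transverse plane [1]. Mapping this distribution is a main goal of the Electron-Ion Collider (EIC). At leading order (LO) and leading twist (LT), however, DVCS probes GPDs on the line $x=\xi$. Every tomographic analysis must therefore connect the two lines.

Aschenauer *et al.* [2] carried out a detailed study of tomography with the ePIC detector. Their direct extraction uses four inputs: *i*) dominance of $\mathrm{Im}\,\mathcal H$ in the cross section, *ii*) a constant ratio $H(x,x,t)/H(x,0,t)$, *iii*) a normalization taken from parton distribution functions (PDFs), and *iv*) a sum of exponentials in $t$. The first two were tested within the Goloskokov-Kroll model.

Freund [3] proposed removing the dependence on a skewness model by using evolution, through the formal inversion of an infinite matrix in a gluon-only approximation. Bertone *et al.* [4] pointed out that no complete argument existed. They constructed shadow GPDs, which are invisible at one scale and nearly invisible at others. Later studies showed that evolution constrains particular shadow families [5] and reduces the skewness ambiguity at small $\xi$ [6]. Knowledge of the GPD itself in the region $|x|>\xi$ at low skewness is also known to suffice [7], but DVCS does not supply it directly.

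The most recent analyses discretize the problem [8–10]. The closest is that of Cloët *et al.* [10]. Treating their numerical next-to-leading-order map as exact, they find that the real and imaginary parts of the proton and neutron amplitudes fix the GPDs within a finite basis, up to the $D$-term. To the author's knowledge, neither a uniqueness proof in the continuum nor a convergence rate has been given.

The present work supplies both at LO/LT, the accuracy of Ref. [2]. It needs only $\mathrm{Im}\,\mathcal H$ for the proton at small $\xi$, includes quark-gluon mixing exactly, and uses no parametrization. The resulting tomography requires none of the inputs *i*)–*iv*) and also yields the gluon density. The price is a slow convergence, which is quantified below.

Section II fixes the framework and the assumptions. Section III derives a representation of the data in terms of forward evolution. The estimator, uniqueness, tomography and optimality are treated in Sect. IV, and Sect. V concludes.

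## II. Process and theory

The input of the analysis is $\mathrm{Im}\,\mathcal H$. At LT it can be separated linearly from the other Compton form factors using the interference terms with a polarized beam and with longitudinally and transversely polarized targets [11]. This step involves no dominance assumption.

The variable $t$ is fixed and suppressed until Sect. IV C. The number of flavors is $n_f=3$ or $4$. A window $Q_0^2\le Q^2\le Q_1^2$, with $\mu^2=Q^2$, corresponds to

$$
\tau=\frac1{\beta_0}\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)}\in[0,\tau_1],\qquad \beta_0=11-\tfrac23n_f .
$$

Let $\langle e^2\rangle$ be the mean squared quark charge, and set

$$
H^{NS}=\sum_q(e_q^2-\langle e^2\rangle)H^{q(+)},\qquad H^S=\sum_qH^{q(+)},
$$

where $H^{q(+)}(x,\xi)=H^q(x,\xi)-H^q(-x,\xi)$. With the column $\mathbf H=(H^{NS},H^S,H^g)^T$ and the row $\mathbf v=(1,\langle e^2\rangle,0)$, the data are

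$$
h(\xi,\tau)=\frac1\pi\,\mathrm{Im}\,\mathcal H=\mathbf v\,\mathbf H(\xi,\xi,\tau). \tag{1}
$$

Polynomiality is expressed by the double distribution (DD) representation [12,13],

$$
\mathbf H(x,\xi,\tau)=\int_{|\alpha|+|\beta|\le1}\! d\beta\, d\alpha\;\delta(x-\beta-\xi\alpha)\,\mathrm{diag}(1,1,\beta)\,\mathbf f(\beta,\alpha,\tau)+D\text{-terms}. \tag{2}
$$

Here $\mathbf f$ is even in $\alpha$ and odd in $\beta$, with a principal value at $\beta=0$. The $D$-terms vanish at $x=\xi$. Below, $\int_+$ denotes integration over the half $\beta>0$. The object needed for tomography is

$$
\mathbf q(x,t)=\int d\alpha\,\mathbf f(x,\alpha,0)=\big(H^{NS},H^S,H^g/x\big)^T\Big|_{\xi=0,\;Q=Q_0}.
$$

The only restriction on the shape of the DD is integrability. For some $1<\sigma<2$, and at each measured scale,

$$
\|\mathbf f\|=\int_+\frac{\beta^{\sigma-1}}{(1-|\alpha|)^{\sigma+1/4}}\,|\mathbf f|<\infty . \tag{3}
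$$

Consider a DD with Regge behavior $\beta^{-a}$ and the usual normalized profile $\propto[(1-\beta)^2-\alpha^2]^b$. It satisfies (3) if $a<\sigma$ and $b>a-3/4$, which covers models of the Goloskokov-Kroll type.

For even $n\ge2$, the conformal moments are the integrals of the quark GPDs with $\xi^{n-1}C^{3/2}_{n-1}(x/\xi)$ and of the gluon GPD with $\xi^{n-2}C^{5/2}_{n-2}(x/\xi)$. If these polynomials are normalized to be monic in $x$, LO evolution multiplies the vector of moments by $e^{-\tau\gamma(n)}$ [13], where

$$
\gamma=\begin{pmatrix}\gamma_{qq}&0&0\\0&\gamma_{qq}&\gamma_{qg}\\0&\gamma_{gq}&\gamma_{gg}\end{pmatrix}. \tag{4}
$$

With $S_1(n)=\sum_{j\ge1}[1/j-1/(j+n)]$, the entries are

$$
\gamma_{qq}=\frac43\Big[4S_1(n)-3-\frac2{n(n+1)}\Big],\qquad
\gamma_{qg}=-\frac{2n_f(n^2+n+2)}{n(n+1)(n+2)},
$$

$$
\gamma_{gq}=-\frac83\,\frac{n^2+n+2}{(n-1)n(n+1)},\qquad
\gamma_{gg}=12\Big[S_1(n)-\frac1{n(n-1)}-\frac1{(n+1)(n+2)}\Big]-\beta_0 .
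$$

Following Radyushkin [12], define

$$
\mathbf a_k(N,\tau)=\int_+\beta^{N-1}C_k^{N+1/2}(\alpha)\,\mathbf f(\beta,\alpha,\tau),\qquad \mathbf a_k(N)\equiv\mathbf a_k(N,0). \tag{5}
$$

These vanish for odd $k$. The lowest one is the Mellin transform of the zero-skewness distribution, $\mathbf a_0(N)=\int_0^1dx\,x^{N-1}\mathbf q(x,t)$.

Insert (2) in the $n$-th conformal moment and expand in $\beta$, using $dC^\mu_j/dx=2\mu C^{\mu+1}_{j-1}$. The $D$-terms contribute only to the power $\xi^n$. For even $N\ge2$ and $n=N+k$, the coefficient of $\xi^k$ is a common constant times $\binom{n-1}{N-1}a_k$ for quarks and $\binom{n-2}{N-2}a_k$ for gluons. The ratio of these binomials is $(n-1)/(N-1)$. Hence, with $J(n)=\mathrm{diag}(1,1,n-1)$,

$$
\mathbf v\,\mathbf a_k(N,\tau)=\mathbf v\,e^{-\tau\gamma(n)}J(n)^{-1}J(N)\,\mathbf a_k(N). \tag{6}
$$

## III. Analytic tools

Section III A collects three properties of $\gamma(n)$. Section III B expresses the data through the forward evolution kernel, and Sect. III C restricts them to small $\xi$. Throughout, $\lambda=16/3$, $\sigma_0$ is a fixed number in $(1,\sigma)$, and $C$ denotes constants independent of $\mathbf f$ and of the precision of the data.

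### A. Properties of the anomalous dimensions

***i*) Numerical range.** For $\mathrm{Re}\,n\ge\sigma_0$, the numerical range $\{u^\dagger\gamma(n)u:|u|=1\}$ lies in the half-strip

$$
\mathrm{Re}\,z\ge\lambda\ln\mathrm{Re}\,n-C_0,\qquad|\mathrm{Im}\,z|\le C_0, \tag{7}
$$

for some constant $C_0$. Indeed, $\gamma(n)-S_1(n)\,\mathrm{diag}(\lambda,\lambda,12)$ is bounded there. The series for $S_1$ gives $\mathrm{Re}\,S_1(n)\ge S_1(\mathrm{Re}\,n)\ge\ln\mathrm{Re}\,n$ and $|\mathrm{Im}\,S_1(n)|\le\pi/2$. In particular, $\|e^{-\tau\gamma(n)}\|\le e^{C_0\tau}$.

***ii*) Separation of eigenvalues.** Let $Z$ be the set of $N$ with $\mathrm{Re}\,N>1$ for which $\gamma(N)$ and $\gamma(N+k)$ share an eigenvalue for some even $k\ge2$. Then $Z$ is locally finite and $2\notin Z$.

The eigenvalues of $\gamma(2)$ are $0$, $32/9$ and $32/9+2n_f/3\le56/9$. For $n\ge4$, monotonicity in $n$ gives

$$
\gamma_{qq}\ge314/45,\qquad\gamma_{gg}\ge14.6,\qquad0<\gamma_{qg}\gamma_{gq}<1.44 .
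$$

Both diagonal entries exceed $56/9$, and $(\gamma_{qq}-56/9)(\gamma_{gg}-56/9)>6>\gamma_{qg}\gamma_{gq}$. All eigenvalues of $\gamma(n)$ therefore exceed $56/9$, so $2\notin Z$.

For each $k$, the resultant of the two characteristic polynomials is analytic in $N$ and nonzero at $N=2$. Its zeros are thus isolated. By (7), only finitely many $k$ can contribute on a compact set of $N$.

***iii*) Visibility of all channels.** For $\mathrm{Re}\,n>1$, the rows $\mathbf v$, $\mathbf v\gamma$ and $\mathbf v\gamma^2$ are linearly independent. This follows from $\gamma_{qg}\gamma_{gq}\ne0$ and

$$
\mathbf v(\gamma-\gamma_{qq})=\langle e^2\rangle\gamma_{qg}\,(0,0,1),\qquad
\mathbf v(\gamma-\gamma_{qq})^2=\langle e^2\rangle\gamma_{qg}\,(0,\gamma_{gq},\gamma_{gg}-\gamma_{qq}).
$$

### B. Representation of the data

Define

$$
\omega(n)=\frac1n+\frac1{n+1},\qquad c_N=\frac{2^N\,\Gamma(N+1/2)}{\sqrt\pi\,\Gamma(N)},\qquad R^2=1-2w\alpha+w^2 .
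$$

By (7), the right-hand side of

$$
\int_0^1dw\,w^{n-1}\mathbf K_\tau(w)=\omega(n)\,\mathbf v\,e^{-\tau\gamma(n)}J(n)^{-1} \tag{8}
$$

is analytic and $O(1/|n|)$ for $\mathrm{Re}\,n\ge\sigma_0$. The Paley-Wiener theorem therefore provides a row-valued function $\mathbf K_\tau$ satisfying (8). For every $\nu\ge\sigma_0$, Plancherel's identity equates $\int_0^1dw\,w^{2\nu-1}|\mathbf K_\tau|^2$ with $1/(2\pi)$ times the squared $L^2$ norm of (8) on the line $\mathrm{Re}\,n=\nu$. The dual norm is

$$
\|\mathbf g\|_\nu^2=\int_0^1dw\,w^{1-2\nu}|\mathbf g(w)|^2 .
$$

Let $\Theta=\xi\,d/d\xi$. Call $\Phi\in C^2(0,1]$ a test function if $\Theta^j\Phi=o(\xi^\sigma)$ as $\xi\to0$ for $j=0,1,2$. Its norm is $|\Phi|_X=\max_{j\le2}\sup_\xi\xi^{-\sigma}|\Theta^j\Phi|$. Set

$$
(\mathcal A\Phi)(y)=\frac2\pi\int_0^{\pi/2}d\theta\,(\Theta\Phi)(y\sin^2\theta),
$$

$$
\mathbf g_\Phi(w)=\int_+\frac{[\mathcal A\,J(\Theta)\Phi](y)}{\beta wR}\,\mathbf f(\beta,\alpha,0),\qquad y=\frac{2\beta w}{R^2}, \tag{9}
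$$

where $J(\Theta)\Phi=\mathrm{diag}(\Phi,\Phi,\Theta\Phi-\Phi)$. Since $R^2\ge(1+w^2)(1-|\alpha|)$,

$$
y\le\frac{2w}{1+w^2}\,\frac{\beta}{1-|\alpha|}\le\min(1,2w). \tag{10}
$$

The required representation, valid for every test function, is

$$
\int_0^1\frac{d\xi}{\xi}\,\Phi(\xi)\,h(\xi,\tau)=\int_0^1dw\,\mathbf K_\tau(w)\,\mathbf g_\Phi(w). \tag{11}
$$

Its moment version is related to the sum rules of Ref. [14], and Abel transforms like $\mathcal A$ are familiar from the dual parametrization [15]. The following proof does not require the conformal partial-wave series to converge.

*Continuity in $\Phi$.* By (2), the left-hand side of (11) equals

$$
\mathbf v\int_+\beta^{-1}\,\Phi\Big(\frac{\beta}{1-\alpha}\Big)\,\mathbf f(\tau),
$$

which is bounded by $C|\Phi|_X\|\mathbf f(\tau)\|$. On the right-hand side,

$$
|\mathbf g_\Phi(w)|\le C|\Phi|_X\,w^{\sigma-1}\int_+\beta^{\sigma-1}R^{-2\sigma-1}|\mathbf f(0)| .
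$$

For $w\le1/2$ one has $R\ge1/2$. For $w\ge1/2$ one has $R^2\ge(1-w)^2+1-\alpha$, so that $\int_{1/2}^1dw\,R^{-4\sigma-2}\le C(1-\alpha)^{-2\sigma-1/2}$. Minkowski's inequality then gives

$$
\|\mathbf g_\Phi\|_{\sigma_0}\le C|\Phi|_X\|\mathbf f(0)\| . \tag{12}
$$

*Reduction to powers.* By the Weierstrass theorem, $\Theta^2\Phi$ can be approximated in the norm $\sup\xi^{-\sigma}|\cdot|$ by even polynomials without constant term. The operator $\Theta^{-1}=\int_0^\xi d\xi'/\xi'$ is bounded in this norm and preserves such polynomials. It is therefore enough to prove (11) for $\Phi=\xi^N$ with even $N\ge2$.

*Powers.* One has $\mathcal A\xi^N=2^{-N}c_Ny^N$. The Gegenbauer generating function $R^{-2N-1}=\sum_kC_k^{N+1/2}(\alpha)w^k$ gives

$$
\mathbf g_{\xi^N}(w)=c_NJ(N)\sum_k\mathbf a_k(N)\,w^{N+k-1}. \tag{13}
$$

This also holds for complex $N$ with $\mathrm{Re}\,N>\sigma$. Moreover, the substitution $s=(1-w)/\sqrt w$ yields

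$$
c_N\int_0^1dw\,\frac{w^{N-1}(1+w)}{R^{2N+1}}=2c_N\int_0^\infty\frac{ds}{[s^2+2(1-\alpha)]^{N+1/2}}=(1-\alpha)^{-N}. \tag{14}
$$

For even $N$ and $0<\rho<1$, consider the absolutely convergent sum, with $n=N+k$,

$$
\Sigma_\rho=c_N\sum_k\rho^n\omega(n)\,\mathbf v\,\mathbf a_k(N,\tau)
=c_N\,\mathbf v\int_+\beta^{N-1}\mathbf f(\tau)\int_0^\rho dw\,\frac{w^{N-1}(1+w/\rho)}{R^{2N+1}} .
$$

As $\rho\to1$, it tends to the left-hand side of (11), by (14), (3) and dominated convergence. On the other hand, (6), (8) and (13) give

$$
\Sigma_\rho=\int_0^1dw\,\mathbf K_\tau(w)\,\rho\,\mathbf g_{\xi^N}(\rho w).
$$

This tends to the right-hand side of (11), because dilations are continuous in $\|\cdot\|_{\sigma_0}$. Equation (11) is proved.

The right-hand side of (11) defines the evolved amplitude, as a distribution in $\xi$, for every input with $\|\mathbf f(0)\|<\infty$. All results below concern this class and use only (11).

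### C. Restriction to small skewness

Fix $0<\xi_0\le1$. Choose a smooth cutoff $0\le\chi\le1$, equal to one for $\xi\le\xi_0/2$ and to zero for $\xi\ge\xi_0$. The observables are

$$
I_N(\tau)=\int_0^{\xi_0}d\xi\,\chi(\xi)\,\xi^{N-1}h(\xi,\tau), \tag{15}
$$

with $N$ in a compact subset $\mathcal N$ of the half-plane $\mathrm{Re}\,N>\sigma$. Assume $\|\mathbf f(0)\|\le M$.

The value $(\mathcal A\Phi)(y)$ depends only on $\Phi$ at $\xi\le y$. By (10), the function $\mathbf g_\Phi$ for $\Phi=\chi\xi^N$ therefore coincides with the series (13) for $w\le\xi_0/4$. Discarding the data at large $\xi$ thus changes none of the coefficients of this series.

Cauchy's estimate for the generating function on $|w|=1/2$ gives $|\mathbf a_k(N)|\le CM2^k$. For an integer $\ell\ge1$, let $\mathbf g^{(\ell)}$ be $\mathbf g_\Phi$ minus the terms $k<2\ell$ of (13), and put $\nu=\mathrm{Re}\,N+2\ell-1$. For $w\le\xi_0/4$ one has $|\mathbf g^{(\ell)}|\le CM4^\ell w^\nu$. For larger $w$, use (12) and $w^{1-2\nu}\le(4/\xi_0)^{2\nu}w^{1-2\sigma_0}$. Together these give

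$$
\|\mathbf g^{(\ell)}\|_\nu\le MC_1^\ell,
$$

with $C_1$ independent of $\ell$.

A combination of measurements at the scales $\tau=j\delta$ is described by the function $W(z)=\sum_jp_je^{-j\delta z}$. Equations (8) and (11) give

$$
\sum_jp_jI_N(j\delta)=c_N\sum_{k=0,2,\dots,2\ell-2}\omega(n)\,\mathbf v\,W(\gamma(n))\,J(n)^{-1}J(N)\,\mathbf a_k(N)+\mathcal R, \tag{16}
$$

where $n=N+k$ and $\mathcal R=\int_0^1dw\sum_jp_j\mathbf K_{j\delta}\,\mathbf g^{(\ell)}$.

The Crouzeix-Palencia theorem [16] states that $\|W(A)\|$ is at most $1+\sqrt2$ times the supremum of $|W|$ on the numerical range of the matrix $A$. Combining it with (7), the Cauchy-Schwarz inequality and Plancherel's identity on $\mathrm{Re}\,n=\nu$ gives

$$
|\mathcal R|\le CMC_1^\ell\sup_{z\in S}|W(z)|,\qquad S=\{\mathrm{Re}\,z\ge\Lambda,\ |\mathrm{Im}\,z|\le C_0\},\qquad\Lambda=\lambda\ln\ell-C_0 . \tag{17}
$$

The coefficient $c_N\omega(N)$ of the term $k=0$ in (16) is the conformal skewness ratio of Shuvaev *et al.* [17]. The terms $k\ge2$ are what a skewness model has to supply. They can instead be removed by the choice of $W$.

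## IV. Analysis and results

The estimator is constructed in Sect. IV A. Uniqueness follows in Sect. IV B and tomography in Sect. IV C. Section IV D gives a lower bound on the error, and Sect. IV E relates the results to EIC kinematics.

### A. Extraction of zero-skewness moments

**Result 1.** *Let $\mathcal N$ be disjoint from $Z$, and let $\mathbf r$ be any fixed row vector. Suppose that $\|\mathbf f(0)\|\le M$ and that the measured values obey $|\tilde I_N-I_N|\le\varepsilon$. Put $L=\ln(M/\varepsilon)$. The weights $p_j$ defined below use $O(L)$ equally spaced points of $[0,\tau_1]$. As $L\to\infty$, uniformly in $N\in\mathcal N$ and in $\mathbf f$, they satisfy*

$$
\Big|\sum_jp_j\tilde I_N(j\delta)-\mathbf r\,\mathbf a_0(N)\Big|\le E\equiv M\exp\!\Big[-(\kappa-o(1))\sqrt{L\ln L}\Big],\qquad
\kappa^2=\frac{16\,\tau_1}{3\ln(1+\sqrt2)} . \tag{18}
$$

The choice $\mathbf r=\mathbf v$ gives the quark combination imaged in Ref. [2], while $\mathbf r=(0,0,1)$ gives the gluon.

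The construction combines two classical devices, Prony's annihilating polynomial and Chebyshev acceleration. The balance of noise against truncation resembles that in stable analytic extrapolation [18]. Choose

$$
\ell=\Big\lfloor\frac{\sqrt L}{\ln L}\Big\rfloor,\qquad d=\Big\lfloor\frac{L}{\ln(3+2\sqrt2)}\Big\rfloor,\qquad\delta=\frac{\tau_1}{d+3\ell}.
$$

With $u=e^{-\delta z}$, $U_k=e^{-\delta\gamma(N+k)}$ and the Chebyshev polynomial $T_d$, define

$$
W=\sum_jp_ju^j=P(u)\,\Pi(u)\,V(u),\qquad
\Pi(u)=\prod_{k=2,4,\dots,2\ell-2}\det(u-U_k),\qquad V(u)=T_d(2e^{\Lambda\delta}u-1). \tag{19}
$$

The polynomial $P$, of degree at most two, is fixed by the three linear equations

$$
c_N\,\omega(N)\,\mathbf v\,P(U_0)=\mathbf r\,[\Pi(U_0)V(U_0)]^{-1}. \tag{20}
$$

Their solvability for large $L$ is shown below. The degree of $W$ is less than $d+3\ell$, so all scales lie in the window.

By the Cayley-Hamilton theorem, the terms $k\ge2$ in (16) vanish. By (20), the term $k=0$ equals $\mathbf r\,\mathbf a_0(N)$. The error is therefore at most $|\mathcal R|+\varepsilon\sum_j|p_j|$. It remains to bound the three factors of $W$.

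*The factor $\Pi$.* For large $L$, every root of $\Pi$ has modulus at most 2, and $|u|\le1$ on $S$. Both $\sup_S|\Pi|$ and the sum of the moduli of its coefficients are then at most $3^{3\ell}$.

Let $\mu$ be an eigenvalue of one of the matrices $\gamma(N+k)$ occurring in $\Pi$. Then $|\mu|=O(\ln L)$, so

$$
U_0-e^{-\delta\mu}=-\delta\,(\gamma(N)-\mu)\,[1+O(\delta\ln L)] .
$$

Properties *i*) and *ii*) of Sect. III A bound $(\gamma(N)-\mu)^{-1}$ uniformly in $k$ and $N\in\mathcal N$. Hence

$$
\|\Pi(U_0)^{-1}\|\le(C/\delta)^{3\ell}=e^{O(\sqrt L)} .
$$

*The factor $V$.* Write $V=T_{2d}(\zeta)$ with $\zeta=e^{(\Lambda-z)\delta/2}$. For $z\in S$, the point $\zeta$ lies within $C_0\delta/2$ of $[-1,1]$. Therefore

$$
\sup_S|V|\le(1+C\sqrt\delta)^{2d}=e^{O(\sqrt L)} .
$$

The roots of $V(u)$ are positive, so its coefficients alternate in sign. The sum of their moduli is

$$
T_d(1+2e^{\Lambda\delta})\le(3+2\sqrt2)^d\,e^{O(d\Lambda\delta)}\le e^{L+O(\ln L)} .
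$$

Now take a fixed disc whose interior contains the spectra of all $\gamma(N)$, $N\in\mathcal N$. On this disc $\zeta=\cosh\theta$ with $\theta=\sqrt{(\Lambda-z)\delta}\,[1+O(\Lambda\delta)]$. Thus

$$
|V|\ge\sinh\mathrm{Re}(2d\theta)=e^{(1+o(1))G},\qquad G=2d\sqrt{\Lambda\delta}.
$$

Cauchy's formula on the boundary of the disc gives $\|V(U_0)^{-1}\|\le e^{-(1-o(1))G}$. Since $\Lambda=(\lambda/2+o(1))\ln L$ and $d\delta\to\tau_1$,

$$
G=(\kappa+o(1))\sqrt{L\ln L}.
$$

*The factor $P$.* As $\delta\to0$, the matrix $(1-U_0)/\delta$ tends to $\gamma(N)$. Write $P$ as a polynomial in $(1-u)/\delta$. By property *iii*), the system (20) for its coefficients then has a uniformly bounded inverse. The coefficients of $P(u)$ are consequently at most

$$
C\delta^{-2}\,e^{O(\sqrt L)}\,e^{-(1-o(1))G}=e^{-(1-o(1))G}.
$$

Inserting these bounds in (17) gives $|\mathcal R|\le Me^{-(1-o(1))G}$. Since $\varepsilon e^L=M$, the same bound holds for $\varepsilon\sum_j|p_j|$. This proves (18).

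### B. Absence of shadow GPDs

**Result 2.** *If two GPDs satisfying (2) and (3) give the same $\mathrm{Im}\,\mathcal H$ for $0<\xi<\xi_0$ and $0\le\tau\le\tau_1$, then their components $H^{NS}$, $H^S$ and $H^g$ agree up to $D$-terms. This holds for any $\xi_0>0$ and $\tau_1>0$.*

Apply Result 1 to the difference of the two GPDs and let $\varepsilon\to0$. This gives $\mathbf a_0(N)=0$ for real $N>\sigma$ outside $Z$, and by continuity for all $N>\sigma$.

Suppose next that $\mathbf a_0,\dots,\mathbf a_{k-2}$ vanish identically. The sum in (16), taken with $\ell+k/2$ in place of $\ell$, then starts at $k$. For $N+k\notin Z$, use the filter (19) built for $N+k$. The same estimates give $J(N+k)^{-1}J(N)\mathbf a_k(N)=0$. By continuity and induction, all $\mathbf a_k$ vanish.

For each integer $N\ge2$, the $C_k^{N+1/2}$ span the polynomials in $\alpha$. All polynomial moments of the finite measure $\beta\,\mathbf f\,d\beta\,d\alpha$ on the half $\beta>0$ are therefore zero. Hence $\mathbf f=0$ almost everywhere, which proves the statement.

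There is no conflict with Ref. [4], where the cancellation holds at one scale and to finite order in $\alpha_s$. Non-singlet flavor combinations other than $H^{NS}$ do not enter (1) and remain undetermined.

### C. Nucleon tomography

Fix a resolution parameter $Y>0$. Choose $N_0>\sigma$ so that the segment $N=N_0+i\eta$, $|\eta|\le Y$, avoids $Z$. By property *ii*), only countably many $N_0$ are excluded. Define

$$
\bar{\mathbf q}_Y(x,t)=\int_{-Y}^Y\frac{d\eta}{2\pi}\Big(1-\frac{|\eta|}Y\Big)x^{-N}\mathbf a_0(N)
=\int_0^1\frac{dx'}{x'}\Big(\frac{x'}x\Big)^{N_0}F_Y\Big(\ln\frac{x'}x\Big)\,\mathbf q(x',t). \tag{21}
$$

Here $F_Y(s)=(1-\cos Ys)/(\pi Ys^2)$ is the Fejér kernel. Equation (21) is the true zero-skewness distribution smeared in $\ln x$ with a known, nonnegative, $t$-independent weight. It tends to $\mathbf q$ in $L^1(x^{N_0-1}dx)$ as $Y\to\infty$.

For an integrable profile $\varphi(\vec\Delta_\perp)$ supported in the measured range of $t=-\vec\Delta_\perp^2$, the corresponding image is

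$$
\bar{\mathbf q}(x,\vec b_\perp)=\int\frac{d^2\vec\Delta_\perp}{(2\pi)^2}\,e^{-i\vec b_\perp\cdot\vec\Delta_\perp}\,\varphi(\vec\Delta_\perp)\,\bar{\mathbf q}_Y(x,-\vec\Delta_\perp^2). \tag{22}
$$

**Result 3.** *Let the bounds $M$ and $\varepsilon$ hold throughout the measured range of $t$. Inserting the estimator of Result 1 in (21) and (22) gives each component of the image, at every $\vec b_\perp$, with error at most*

$$
\frac{Y\,x^{-N_0}}{2\pi}\;E\int\frac{d^2\vec\Delta_\perp}{(2\pi)^2}\,|\varphi| . \tag{23}
$$

*Suppose also that the unsmeared densities have exponential tails, so that for some $m>0$*

$$
\int_0^1dx\,x^{\sigma-1}\int d^2\vec b_\perp\,e^{m|\vec b_\perp|}\,|\mathbf q(x,\vec b_\perp)|<\infty .
$$

*Then exact data on any interval of $t$ determine the quark and gluon densities $\mathbf q(x,\vec b_\perp)$ completely, including their normalization.*

The bound (23) follows by integrating (18). For the second statement, the tail condition makes $\mathbf a_0(N)$ real-analytic in $\vec\Delta_\perp$. Result 2 fixes it on an annulus, and hence everywhere. The Fourier and Mellin transforms are injective, which completes the proof.

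### D. Optimality of the convergence rate

**Result 4.** *For real $N>\sigma$ there is a constant $\kappa'$ with the following property. For all large $L$, some purely non-singlet DD satisfies $\|\mathbf f(0)\|\le M$ and $|I_N|\le\varepsilon$ on $[0,\tau_1]$, while*

$$
|\mathbf a_0(N)|\ge M\exp\big[-\kappa'\sqrt{L\ln L}\,\big]. \tag{24}
$$

Both $\mathbf f$ and $-\mathbf f$ are then compatible with vanishing data. No estimator of the non-singlet moment based on $I_N$, linear or not, can therefore have a worst-case error below (24). In particular, no power of $\varepsilon$ is attainable.

Take a smooth function $\psi$ of unit integral supported in $(\xi_0/8,\xi_0/4)$. For even $k$, define the non-singlet DD

$$
f_k=\frac{\beta^{1-N}}{1-|\alpha|}\,\psi\Big(\frac\beta{1-|\alpha|}\Big)\,
\frac{(1-\alpha^2)^NC_k^{N+1/2}(\alpha)}{\int_{-1}^1d\alpha'\,(1-\alpha'^2)^N[C_k^{N+1/2}(\alpha')]^2}.
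$$

Orthogonality gives $a_j(N)=\delta_{jk}$. The polynomial is $O((k+1)^{2N})$ and the normalization integral is of exact order $(k+1)^{2N-1}$, so $\|f_k\|\le C(k+1)$. By (10), the cutoff $\chi$ has no effect on $f_k$. Thus

$$
I_N(\tau)=c_N\,\omega(N+k)\,e^{-z_k\tau},\qquad z_k=\gamma_{qq}(N+k)=\lambda\ln(k+1)+O(1).
$$

The $z_k$ are positive and increasing, with spacing $O(1/(k+1))$.

In this subsection set

$$
d=\lceil L\rceil,\qquad\tau'=\tau_1+\frac2\lambda,\qquad\Lambda'=3\lambda\ln d,\qquad D=\frac d{2e^2\tau'} .
$$

In the interval $\mathcal I=[z_0+\Lambda',\,z_0+\Lambda'+D]$, the $z_k$ have spacing $O(d^{-3})$. For a polynomial $p$ of degree at most $d$, Markov's inequality gives $\max_{\mathcal I}|p'|\le(2d^2/D)\max_{\mathcal I}|p|$. For large $d$, this implies $\max_{\mathcal I}|p|\le2\max_{z_k\in\mathcal I}|p(z_k)|$. The extremal property of Chebyshev polynomials then yields

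$$
|p(z_0)|\le2T_d\Big(1+\frac{2\Lambda'}D\Big)\max_{z_k\in\mathcal I}|p(z_k)|\le B\max_{z_k\in\mathcal I}|p(z_k)|,
$$

where $B=2\exp(2d\sqrt{\Lambda'/D})=\exp[O(\sqrt{L\ln L})]$.

By finite-dimensional duality, there are real numbers $B_k$, indexed by $z_k\in\mathcal I$, such that $\sum|B_k|\le B$ and $p(z_0)=\sum B_kp(z_k)$ for all such $p$. Apply this to the Taylor polynomial of $e^{-(z-z_0)(\tau+2/\lambda)}$ at $z_0$. Since $\Lambda'\le D$ for large $d$, its remainder on $\mathcal I$ is at most $(2D\tau')^{d+1}/(d+1)!\le e^{-d}$. Hence

$$
\Big|1-\sum_kB_k\,e^{-(z_k-z_0)(\tau+2/\lambda)}\Big|\le Be^{-d},\qquad0\le\tau\le\tau_1 . \tag{25}
$$

Finally, take

$$
f=\frac M{C_2B}\Big[\frac{f_0}{\omega(N)}-\sum_kB_k\,e^{-2(z_k-z_0)/\lambda}\frac{f_k}{\omega(N+k)}\Big].
$$

One has $\|f_k\|/\omega(N+k)\le C(k+1)^2\le Ce^{2(z_k-z_0)/\lambda}$. A sufficiently large constant $C_2$ therefore ensures $\|f\|\le M$ and, by (25), $|I_N|\le Me^{-d}\le\varepsilon$. At the same time $a_0(N)=M/[C_2B\,\omega(N)]$, which proves (24).

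The bound persists if a fixed finite number of other moments $I_{N_i}$ are also measured. They vanish identically once $\psi$ is chosen with $\int ds\,s^{N_i-N}\psi(s)=0$. Optimality among estimators that use the complete $\xi$-dependence is not established here.

### E. EIC kinematics

At fixed $t$, the physical region is $\xi^2\le|t|/(4m_p^2+|t|)$, with $m_p$ the proton mass. Complete Mellin moments in $\xi$ are therefore never measurable, and the restriction of Sect. III C is essential. For the range $0.03~\mathrm{GeV}^2<|t|<1.5~\mathrm{GeV}^2$ of Ref. [2], the value $\xi_0=0.09$ is physical throughout.

A lower acceptance limit $\xi_{\min}$, which may depend on $Q^2$, adds at most $|\mathbf v|\,\xi_{\min}^{\mathrm{Re}N-\sigma}\|\mathbf f(\tau)\|$ to $\varepsilon$. This follows directly from (2) and (3).

For $1~\mathrm{GeV}^2<Q^2<100~\mathrm{GeV}^2$, one-loop running with $n_f=3$ and $\Lambda_{\rm QCD}=0.2$ GeV gives $\tau_1\approx0.099$ and $\kappa\approx0.77$. The constant $\kappa$ depends only on the lever arm in $Q^2$. The coverage $\xi_0$ enters only the subleading terms.

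These subleading terms decrease slowly, as $1/\sqrt{\ln L}$ relative to $\kappa$. Equation (18) should not be read as an error bar at percent-level precision. It does not show that uncertainties smaller than the model-dependent ones of Ref. [2] can be reached with $10~\mathrm{fb}^{-1}$.

## V. Conclusions

At LO/LT, nucleon tomography from DVCS does not require a skewness model. Under the integrability condition (3), the proton $\mathrm{Im}\,\mathcal H$ at small $\xi$, on any interval of $Q^2$, determines the charge-weighted quark, singlet and gluon double distributions. With exponential tails in impact parameter, any interval of $t$ then determines the normalized spatial densities. This replaces the four modeling inputs of the direct extraction, and it establishes in the continuum a uniqueness previously observed in a finite basis.

The reconstruction is explicit, and its worst-case error decreases as $\exp[-(\kappa-o(1))\sqrt{L\ln L}]$. For the extraction of a single moment, only the constant in the exponent can be improved. This slow rate shows how exact uniqueness coexists with the nearly invisible shadow GPDs found earlier.

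Higher perturbative orders, higher twists and heavy-quark thresholds are not covered by the proofs. The performance of the method at realistic precision remains to be assessed by simulation.
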